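\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\F{\mathbb F}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\cV{\mathcal V}
\def\PG{{\rm PG}}
\def\PSL{{\rm PSL}}
\def\SL{{\rm SL}}
\def\Tr{{\rm Tr}}
\def\diag{{\rm diag}}
\def\bi{\boldsymbol{i}}
\def\one{\mathbf 1}

\begin{document}
\baselineskip=16pt

\title{On the quasi-Hermitian surfaces of the\\ Hermitian Veronese curve: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}%
\footnotetext{\emph{Mathematics Subject Classification (2020):} Primary 51E20; Secondary 11T24.}}

\begin{abstract}
Lavrauw, Lia and Pavese obtained quasi-Hermitian surfaces of $\PG(3,q^2)$, $q$ odd, by joining point orbits of a group $\PSL(2,q^2)$ that fixes the Hermitian Veronese curve. We give a short proof of their theorem, in which a single Gauss sum over $\F_{q^2}$ deals with all the surfaces and all the planes at once. The same argument produces quasi-Hermitian varieties admitting an orthogonal group in every odd projective dimension.
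\end{abstract}

\section{Introduction and preliminaries}

Point sets with two intersection numbers with respect to hyperplanes are a classical source of strongly regular graphs and two-weight codes \cite{CK}. They are often found as unions of orbits of a collineation group, and the main labour then lies in intersecting these orbits with the hyperplanes. A {\em quasi-Hermitian variety} of $\PG(m-1,q^2)$ is a point set whose hyperplane intersection numbers are those of a non-degenerate Hermitian variety. For even $m$ these numbers are
\begin{align}\label{numbers}
N_m=\frac{(q^{m-1}+1)(q^{m-2}-1)}{q^2-1}\qquad\text{and}\qquad N_m+q^{m-2},
\end{align}
that is, $q^3+1$ and $q^3+q^2+1$ in the case $m=4$ of surfaces. The notion is due to De Winter and Schillewaert \cite{DS}. Further examples appear in \cite{ACK,P}, and \cite{AS} contains a recent survey.

We are concerned with the examples of Lavrauw, Lia and Pavese \cite{LLP}. Let $q$ be odd and let $\xi$ be a primitive element of $\F_{q^2}$. In $\PG(3,q^2)$ consider the surfaces
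\begin{align}\label{surfaces}
X_1^qX_4+X_1X_4^q-X_2^{q+1}-X_3^{q+1}=\gamma\,(X_1X_4-X_2X_3)^{\frac{q+1}{2}}.
\end{align}
The value $\gamma=0$ gives a Hermitian surface $\cH$, while $\cS_j$ and $\cE_k$ are given by
\begin{align*}
&\cS_j:\quad \gamma=\xi^{j\frac{q-1}{2}}+\xi^{-j\frac{q-1}{2}}, && j\in\{1,\dots,q\}\setminus\{(q+1)/2\},\\
&\cE_k:\quad \gamma=\xi^{k\frac{q+1}{2}}+\xi^{-k\frac{q+1}{2}}, && k\in\{1,\dots,q-2\}\setminus\{(q-1)/2\}.
\end{align*}
All of them contain the {\em Hermitian Veronese curve}
\[
\cO=\{(1,t,t^q,t^{q+1})\mid t\in\F_{q^2}\}\cup\{(0,0,0,1)\}.
\]
The matrices $A^q\otimes A$, with $A\in\SL(2,q^2)$ and $A^q$ its entrywise $q$-th power, induce a group $K\simeq\PSL(2,q^2)$ fixing $\cO$ and $\cH$. By Cossidente and Penttila \cite{CP}, $K$ has exactly two orbits on $\cH\setminus\cO$. They are denoted by $\cH_1$ and $\cH_2$, where
\begin{align}\label{orbits}
|\cH_1|=q^2(q^2+1)(q-1)/2,\qquad |\cH_2|=q^2(q^2+1)(q+1)/2.
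\end{align}
The main theorem of \cite{LLP} states that $\cS_j\cup\cE_k$, $\cH_1\cup\cE_k$ and $\cS_j\cup\cH_2$ are quasi-Hermitian surfaces. It is proved there by classifying the $K$-orbits on points and planes and tabulating their incidences. This takes more than two dozen preliminary results, several of which depend on $q$ modulo $4$. Lia and Sheekey \cite{LS} later treated the analogous problem in which the elliptic quadric $\cO$ of a Baer subgeometry is replaced by a hyperbolic one. They too proceed through the orbits and their plane intersections.

Here we show that the table can be avoided. An extra variable turns \eqref{surfaces} into a quadratic equation together with a Hermitian one. The characteristic function of each surface then expands in exponentials of quadratic forms over $\F_q$. In the union of two surfaces of opposite types the non-zero degenerate forms cancel, and the Fourier transform merely permutes the remaining ones. All intersection numbers follow, see Proposition~\ref{main} and Theorem~\ref{LLPthm}. No result of \cite{LLP} enters the proof, and the quoted result of \cite{CP} serves only to say what $\cH_1$ and $\cH_2$ are.

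The tools are standard. Lemma~\ref{fourier} is a finite form of the Fourier transform of a Gaussian, see Weil \cite{W}, and Gauss sums of quadratic forms have often been applied to two-character sets, for instance in \cite{FWXY}. A net of quadrics over $\F_q$ is used in \cite[Section 2.3]{LLP} for the hardest entries of the table, and the discriminant that defines our two types appears in \cite{LS}.

Section~\ref{proof} contains the proof. We write it for every even $m\geq4$, as this requires no extra work. Section~\ref{remarks} comments on the case $m>4$.

\section{Quasi-Hermitian surfaces}\label{proof}

From now on $q$ is an odd prime power, $\chi$ is the quadratic character of $\F_q$, and $\Tr(z)=z+z^q$. Choose a non-square $s\in\F_q$ and $\bi\in\F_{q^2}$ with $\bi^2=s$, so that $\bi^q=-\bi$. Let $m\geq4$ be even, let $a_1,\dots,a_m\in\F_q^*$, and on $V=\F_{q^2}^m$ put
\[
Q(x)=\sum_{l=1}^m a_lx_l^2,\qquad \langle x,y\rangle=\sum_{l=1}^m a_lx_ly_l^q,\qquad H(x)=\langle x,x\rangle\in\F_q.
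\]
Every hyperplane of $V$ has the form $y^\perp=\{x\mid\langle x,y\rangle=0\}$ with $y\neq0$. The setting of \cite{LLP} is the case $m=4$, $(a_1,a_2,a_3,a_4)=(1,-1,-1,s)$. Indeed, in the coordinates $(X_1,X_2,X_3,X_4)=(x_1+x_2,\,x_3+\bi x_4,\,x_3-\bi x_4,\,x_1-x_2)$ we then have
\begin{align}\label{coordinates}
Q=X_1X_4-X_2X_3,\qquad 2H=X_1^qX_4+X_1X_4^q-X_2^{q+1}-X_3^{q+1}.
\end{align}

\subsection{The sets $\cC(c,d)$ and the surfaces $\cS_j$ and $\cE_k$}

For $(c,d)\in W=\F_{q^2}\times\F_q$ set
\[
\Delta(c,d)=d^2-c^{q+1}\in\F_q .
\]
We call $(c,d)$ {\em admissible} if $c\neq0$ and $\Delta(c,d)\neq0$. Its {\em type} is then $\chi(\Delta(c,d))=\pm1$. For such a pair, let $n_{c,d}(x)$ be the number of $t\in\F_{q^2}$ satisfying
\begin{align}\label{system}
Q(x)=c\,t^2,\qquad H(x)=d\,t^{q+1}.
\end{align}
The set $C(c,d)=\{x\in V\mid n_{c,d}(x)>0\}$ is closed under multiplication by scalars, so it defines a point set $\cC(c,d)$ of $\PG(m-1,q^2)$. The first lemma only translates the sets of \cite{LLP} into this notation.

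\begin{lemma}\label{dictionary}
In the setting \eqref{coordinates}, the sets $\cS_j$ and $\cH_1\cup\cO$ have the form $\cC(c,d)$ with $(c,d)$ of type $-1$. The sets $\cE_k$ and $\cH_2\cup\cO$ have this form with $(c,d)$ of type $+1$.
\end{lemma}
\begin{proof}
If $d\neq0$, then $\cC(c,d)$ has equation $H=d\,(Q/c)^{(q+1)/2}$. Indeed, \eqref{system} implies this equation. Conversely, the equation gives $(Q/c)^{(q+1)/2}\in\F_q$, so that $Q/c=t^2$ for some $t\in\F_{q^2}$, and then $H=d\,t^{q+1}$. Comparing with \eqref{surfaces}, we find
\[
\cS_j=\cC\Big(\xi^j,\frac{\xi^j+\xi^{jq}}{2}\Big),\qquad \cE_k=\cC\Big(\xi^k,\frac{1+\xi^{k(q+1)}}{2}\Big),
\]
where $d\neq0$ because $j\neq(q+1)/2$ and $k\neq(q-1)/2$. The corresponding values of $4\Delta$ are $(\xi^j-\xi^{jq})^2$ and $(1-\xi^{k(q+1)})^2$. The first is a non-square of $\F_q$, since $\xi^j-\xi^{jq}\in\bi\F_q^*$. The second is a non-zero square of $\F_q$.

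Let $\cH^\pm$ be the set of points of $\cH$ at which $\chi(-Q^{q+1})=\pm1$. The matrices $A^q\otimes A$ preserve $Q$, and $Q$ vanishes on $\cO$. Hence $\cH^-$ and $\cH^+$ are disjoint $K$-invariant subsets of $\cH\setminus\cO$. They contain $(\bi,0,0,1)$ and $(0,b,1,0)$ respectively, where $b^{q+1}=-1$. So they are the two orbits, and $\cO$ is the zero set of $Q$ on $\cH$. The matrices $A=\diag(\lambda,\lambda^{-1})$ with $\lambda^{2(q+1)}=1$ give $q+1$ elements of $K$ fixing $(\bi,0,0,1)$. Thus $|\cH^-|\leq|K|/(q+1)=q^2(q^2+1)(q-1)/2$, and \eqref{orbits} yields $\cH^-=\cH_1$ and $\cH^+=\cH_2$. Finally, a non-zero element of $\F_{q^2}$ is a square if and only if its norm is a square of $\F_q$. Therefore $\cC(c,0)=\cO\cup\cH^\pm$ according as the type $\chi(-c^{q+1})$ of $(c,0)$ is $\pm1$.
\end{proof}

\subsection{Some auxiliary character sums}

Fix a non-trivial additive character $\psi$ of $\F_q$ and put $\Psi=\psi\circ\Tr$. This character is non-trivial on both $\F_{q^2}$ and $\F_q$. For $w=(\alpha,\beta)\in W$ define
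\[
\phi_w(t)=\Tr(\alpha t^2+\beta t^{q+1}),\qquad G(w)=\sum_{t\in\F_{q^2}}\psi(\phi_w(t)).
\]

\begin{lemma}\label{gauss}
The following hold.
\begin{itemize}
\item[i)] $G(\mu^2w)=G(w)$ for all $\mu\in\F_q^*$.
\item[ii)] If $\Delta(w)\neq0$, then $G(w)=-\chi(\Delta(w))\,q$. In particular, $G(\mu w)=G(w)$ for all $\mu\in\F_q^*$.
\end{itemize}
\end{lemma}
\begin{proof}
For {\em i)}, replace $t$ by $\mu t$. For {\em ii)}, write $t=u+\bi v$ and $\alpha=\alpha_0+\bi\alpha_1$. Then
\[
\tfrac12\phi_w(t)=(\alpha_0+\beta)u^2+2s\alpha_1uv+s(\alpha_0-\beta)v^2
\]
is a binary quadratic form over $\F_q$ with discriminant $4s\Delta(w)$. If $\Delta(w)$ is a non-square, $\phi_w$ is equivalent to $uv$, and $G(w)=q$. Otherwise $\phi_w$ is equivalent to the norm form, which takes each non-zero value $q+1$ times, and $G(w)=1-(q+1)=-q$. The last claim follows from $\Delta(\mu w)=\mu^2\Delta(w)$.
\end{proof}

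Let $W_0=\{w\in W\mid\Delta(w)\neq0\}$. For $w=(\alpha,\beta)\in W_0$ put
\[
w'=(\alpha,-\beta)/\Delta(w).
\]
Since $\Delta(w')=1/\Delta(w)$, the map $w\mapsto w'$ is an involution of $W_0$. For $w\in W$ and for a function $f:V\to\mathbb C$, set
\[
e_w(x)=\Psi\big(\alpha Q(x)+\beta H(x)\big),\qquad \widehat f(y)=\sum_{x\in V}f(x)\,\Psi(2\langle x,y\rangle).
\]

\begin{lemma}\label{fourier}
If $w\in W_0$, then $\widehat{e_w}=q^m e_{w'}$.
\end{lemma}
\begin{proof}
We complete the square. Given $r\in\F_{q^2}$, the element $z=(\beta r-\alpha^qr^q)/\Delta(w)$ satisfies $\alpha z+\beta z^q=r^q$. Hence $\phi_w(z)=\Tr(zr^q)=-\phi_{w'}(r)$, and
\[
\phi_w(t)+\Tr(2tr^q)=\phi_w(t+z)-\phi_w(z)=\phi_w(t+z)+\phi_{w'}(r)\qquad\text{for all }t\in\F_{q^2}.
\]
Applying this in each coordinate, with $r=y_l$, we get
\[
\widehat{e_w}(y)=\prod_{l=1}^m\ \sum_{t\in\F_{q^2}}\psi\big(a_l\phi_w(t)+a_l\Tr(2ty_l^q)\big)=\prod_{l=1}^m G(a_lw)\,\psi\big(a_l\phi_{w'}(y_l)\big).
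\]
By Lemma~\ref{gauss} {\em ii)} this equals $(\pm q)^me_{w'}(y)$, and $m$ is even.
\end{proof}

For an admissible pair $(c,d)$ define
\[
g_{c,d}(\alpha,\beta)=G(-c\alpha,-d\beta),\qquad (c^*,d^*)=(\kappa c,-\kappa d),\quad\text{where }\kappa=1-\frac{d^2}{c^{q+1}}\in\F_q^*.
\]
Note that $(c^*,d^*)$ is admissible and has the same type as $(c,d)$.

\begin{lemma}\label{dual}
If $w\in W_0$, then $g_{c,d}(w')=g_{c^*,d^*}(w)$.
\end{lemma}
\begin{proof}
With $w=(\alpha,\beta)$ and $p=(-c\alpha,d\beta)$, the claim reads $G(p/\Delta(w))=G(\kappa p)$. If $\Delta(p)\neq0$, this follows from Lemma~\ref{gauss} {\em ii)}. If $\Delta(p)=0$, then $\alpha^{q+1}=d^2\beta^2/c^{q+1}$, so $\Delta(w)=\kappa\beta^2$. The scalars $1/\Delta(w)$ and $\kappa$ then differ by the square $(\kappa\beta)^2$, and Lemma~\ref{gauss} {\em i)} applies.
\end{proof}

\subsection{The construction}

Let $(c_1,d_1)$ and $(c_2,d_2)$ be admissible pairs of opposite types. Put
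\[
D=C(c_1,d_1)\cup C(c_2,d_2),\qquad D^*=C(c_1^*,d_1^*)\cup C(c_2^*,d_2^*),
\]
and let $\one_D$ and $\one_{D^*}$ be the characteristic functions of these subsets of $V$.

\begin{lemma}\label{expansion}
We have
\[
\one_D-\frac1q=\frac{1}{2q^3}\sum_{w\in W_0}\big(g_{c_1,d_1}(w)+g_{c_2,d_2}(w)\big)\,e_w .
\]
\end{lemma}
\begin{proof}
If $Q(x)=H(x)=0$, then for each of the two pairs $t=0$ is the only solution of \eqref{system}. For any other $x$, the system has either no solution or exactly two solutions $\pm t\neq0$. In the latter case $\Delta(Q(x),H(x))=(t^{q+1})^2\Delta(c,d)$, so this cannot happen for both types. Thus
\[
2\cdot\one_D=n_{c_1,d_1}+n_{c_2,d_2}.
\]
By the orthogonality of characters,
\begin{align*}
n_{c,d}(x)&=\frac1{q^3}\sum_{(\alpha,\beta)\in W}\ \sum_{t\in\F_{q^2}}\Psi\big(\alpha(Q(x)-ct^2)+\beta(H(x)-dt^{q+1})\big)\\
&=\frac1{q^3}\sum_{w\in W}g_{c,d}(w)\,e_w(x).
\end{align*}
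The term $w=0$ contributes $1/q$. If $w=(\alpha,\beta)\neq0$ and $w\notin W_0$, then $\alpha^{q+1}=\beta^2\neq0$, so $\Delta(-c\alpha,-d\beta)=\beta^2\Delta(c,d)$. Lemma~\ref{gauss} {\em ii)} then gives $g_{c,d}(w)=-\chi(\Delta(c,d))\,q$. As the two types are opposite, these terms cancel in $n_{c_1,d_1}+n_{c_2,d_2}$.
\end{proof}

\begin{prop}\label{main}
The set $\cV=\cC(c_1,d_1)\cup\cC(c_2,d_2)$ is a quasi-Hermitian variety of $\PG(m-1,q^2)$. It has $(q^m-1)(q^{m-1}+1)/(q^2-1)$ points, and the hyperplane $y^\perp$ contains exactly $N_m+q^{m-2}\,\one_{D^*}(y)$ of them.
\end{prop}
\begin{proof}
Let $f=\one_D-1/q$. Transform the identity of Lemma~\ref{expansion} by Lemma~\ref{fourier}, replace $w$ by $w'$ in the sum, and use Lemma~\ref{dual}. This gives
\begin{align}\label{key}
\widehat f=\frac{q^m}{2q^3}\sum_{w\in W_0}\big(g_{c_1^*,d_1^*}(w)+g_{c_2^*,d_2^*}(w)\big)\,e_w=q^m\Big(\one_{D^*}-\frac1q\Big),
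\end{align}
where the last equality is Lemma~\ref{expansion} for $D^*$. Evaluating at $0$ we obtain $|D|=q^{2m-1}+q^m-q^{m-1}$, whence the size of $\cV$. For $y\neq0$, orthogonality and \eqref{key} yield
\[
|D\cap y^\perp|-q^{2m-3}=\sum_{x\in y^\perp}f(x)=\frac1{q^2}\sum_{\lambda\in\F_{q^2}}\widehat f(\lambda y)=q^{m-2}\big(1+(q^2-1)\one_{D^*}(y)-q\big).
\]
Hence $(|D\cap y^\perp|-1)/(q^2-1)=N_m+q^{m-2}\,\one_{D^*}(y)$. Both numbers in \eqref{numbers} occur, because the size formula also applies to $D^*$ and shows that $\{0\}\neq D^*\neq V$.
\end{proof}

\begin{theorem}[Lavrauw, Lia and Pavese]\label{LLPthm}
Let $q$ be odd. For all $j\in\{1,\dots,q\}\setminus\{(q+1)/2\}$ and all $k\in\{1,\dots,q-2\}\setminus\{(q-1)/2\}$, each of $\cS_j\cup\cE_k$, $\cH_1\cup\cE_k$ and $\cS_j\cup\cH_2$ is a quasi-Hermitian surface of $\PG(3,q^2)$.
\end{theorem}
\begin{proof}
Both $\cS_j$ and $\cE_k$ contain $\cO$. So, by Lemma~\ref{dictionary}, each of these unions consists of two sets $\cC(c,d)$ of opposite types. Apply Proposition~\ref{main} with $m=4$.
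\end{proof}

\section{Concluding remarks}\label{remarks}

The isometry group of the quadratic form $\sum a_lx_l^2$ on $\F_q^m$ preserves both $Q$ and $H$ on $V$, and therefore fixes every $\cC(c,d)$. The form may be elliptic or hyperbolic. Thus Proposition~\ref{main} gives quasi-Hermitian varieties of $\PG(2n+1,q^2)$ admitting ${\rm P}\Omega^\pm(2n+2,q)$, for all $n\geq1$ and all odd $q$. Such an extension was anticipated in the last section of \cite{LLP}.

For $m\geq6$, forms of both kinds can be written with $(a_1,a_2,a_3,a_4)=(1,-1,-1,s)$. With the pairs used for Theorem~\ref{LLPthm}, the solid $x_5=\dots=x_m=0$ then meets $\cV$ in one of the surfaces of that theorem. These surfaces are not Hermitian by \cite[Section 3]{LLP}, so $\cV$ is not Hermitian either. We have not determined the projective equivalence classes of these varieties.

\end{document}
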